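\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Y}{\Upsilon}
\newcommand{\tri}{\blacktriangle}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\Zeq}{\mathscr{Z}^p_{\Delta,\mathrm{eq}}}
\newcommand{\cur}{{}'\mathscr{D}}
\newcommand{\ch}[1]{\llbracket #1\rrbracket}
\newcommand{\cut}{\mathbin{\llcorner}}
\newcommand{\HB}{H^{\mathrm{BM}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
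\newtheorem{facts}[theorem]{Facts}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The regulator via averages of chains]{The Current Transform Regulator\\ via Averages of Semi-Algebraic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of dos Santos, Hardt and Lima-Filho: their explicit triple of currents defines a map of complexes from Suslin's equidimensional cycles on a smooth complex quasi-projective variety to the integral Deligne--Beilinson complex. By writing a branch of the logarithm as an integral of indicator functions, we express all three currents as averages of compact semi-algebraic chains in the affine simplex. The required identities then come from the naturality of the cap product. One elementary volume estimate justifies the averaging.
\end{abstract}

\maketitle
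\tableofcontents

\section*{Introduction}

Bloch's cycle maps \cite{Blo} relate the higher Chow groups of a smooth complex variety to its Deligne--Beilinson cohomology, but their construction does not provide cocycles. In \cite{DHL}, dos Santos, Hardt and Lima-Filho attach an explicit Deligne--Beilinson cochain, with integer coefficients, to each cycle $\Y$ of codimension $p$ on $U\times\Delta^n$ that is equidimensional over $\Delta^n$. They start from three currents on $\PP^n$: the topological simplex $\tri^n$, a logarithmic form $\Theta_n$, and a current $W_n$ that links the two. Transporting these to $U$ along $\Y$, and writing $\tau=-2\pi\ii$, they set
\[
\reg(\Y)=\Bigl((-1)^{\binom n2}\tau^{p}\,\Y^\vee_{\tri^n},\ \ \tau^{p-n}\,\Y^\vee_{\Theta_n},\ \ \tau^{p-n}\,\Y^\vee_{W_n}\Bigr).
\]
Our purpose is to give a short proof of their main result \cite[Thm.~4.2]{DHL}, for the same formula and in the same generality.

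\smallskip
\noindent{\bf Theorem \ref{thm:main}.} {\it Let $U$ be a smooth complex quasi-projective variety and let $p\le\dim U$. Then $\reg\colon\Zeq(U,*)\to\Z(p)^{2p-*}_{\mathscr D}(U)$ is a well-defined map of complexes. It induces homomorphisms $CH^p(U,n)\to H^{2p-n}_{\mathscr D}(U;\Z(p))$ for all $n\geq0$.}
\smallskip

The formula descends from the cubical one of Kerr, Lewis and M\"uller-Stach \cite{KLM}. Up to ordering and signs, the current $W_n$ and the substitution that relates it to the cube are in the work of Kerr, Lewis and Lopatto \cite[\S2]{KLL}. Those papers use rational coefficients and cycles in good position. Li \cite{Li} obtains an integral cubical regulator by perturbing the branch cuts.

The difficulty with such formulas is analytic. One integrates forms with logarithmic poles over real chains that run into the poles and out to infinity, and one must prove both convergence and a Stokes formula with residues. In \cite{DHL} this is approached through integration along singular fibers, slicing of normal currents, a vanishing condition at infinity and a residue calculation on tubular neighborhoods. General convergence and Cauchy--Stokes theorems for such integrals are the subject of two papers of Hanamura, Kimura and Terasoma \cite{HKT1,HKT2}, and Kimura \cite{Kim} applies them to Abel--Jacobi maps.

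We use none of these results. The real and imaginary parts of $\log\frac{x}{x-1}$ are integrals of the indicator functions of discs and circular segments, and these sets are \emph{compact} in $\C$. It follows that $\Theta_n$ and $W_n$ are averages of compact semi-algebraic chains in $\Delta^n$. Such a chain has no poles and does not reach infinity, so transporting it along $\Y$ is a topological operation that commutes with boundaries and faces. The averaging measure is complex and has infinite total variation, and the one thing left to check is that it may be applied after transport. This is Lemma~\ref{lem:vol}.

The tools are classical. Decomposing a function into its level regions is the idea behind the coarea formula \cite{FR}. Intersections of chains are treated in \cite{BoH,Har72}, and \cite{HKT2} uses cap products for this purpose, as we do. Bounding an integral by a number of preimages times the volume of an image is also a step in \cite[\S2]{HKT1}. That a semi-algebraic set containing no large ball has small volume is known; compare \cite[Cor.~5.7]{YC}. The telescoping identity in Lemma~\ref{lem:tele} is that of \cite{KLM}. Our contribution is the reduction of the theorem to compact chains by averaging.

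The paper is organized as follows. Section~\ref{sec:prelim} fixes conventions and lists the facts we quote. Section~\ref{sec:trans} transports semi-algebraic chains along $\Y$ and estimates the result in families. Section~\ref{sec:cur} carries out the averaging, and Section~\ref{sec:reg} deduces the theorem. The volume estimate is proved in Appendix~\ref{app:vol}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $U$ is a smooth complex quasi-projective variety of pure dimension $m$, and $X$ is a smooth projective compactification such that $D=X-U$ has simple normal crossings. We fix $0\le p\le m$ and put $r=m-p$ and $\tau=-2\pi\ii$.

\subsection{Equidimensional cycles}
Let $\ve_j=z_0+\dots+z_j$. We identify $\Delta^n=\{\ve_n=1\}\subset\C^{n+1}$ with the open subset $\{\ve_n\ne0\}$ of $\PP^n$, and write $\iota_j\colon\Delta^{n-1}\to\Delta^n$ for the face $z_j=0$.

Let $\Zeq(U,n)$ be the free abelian group on the irreducible closed subvarieties $\Y\subset U\times\Delta^n$ of codimension $p$ whose fibers over $\Delta^n$ all have complex dimension at most $r$. Such a $\Y$ dominates $\Delta^n$ and meets the faces properly. The intersection cycles $\partial_j\Y=(1\times\iota_j)^*\Y$ lie in $\Zeq(U,n-1)$, and $\partial=\sum_j(-1)^j\partial_j$ makes $\Zeq(U,*)$ a subcomplex of Bloch's complex.

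\begin{theorem}[{Suslin \cite[Thm.~2.1]{Sus}}]\label{thm:suslin}
For $p\le m$, the inclusion into Bloch's complex induces isomorphisms $H_n(\Zeq(U,*))\cong CH^p(U,n)$.
\end{theorem}

\subsection{Currents and Deligne--Beilinson cohomology}
Our signs are those of \cite{DHL}. For a current $T$ of degree $k$ and a form $\alpha$,
\begin{gather*}
[\alpha](\varphi)=\textstyle\int\alpha\wedge\varphi,\qquad (T\cut\alpha)(\varphi)=T(\alpha\wedge\varphi),\\
bT(\varphi)=T(d\varphi),\qquad dT=(-1)^{k+1}bT.
\end{gather*}
The product of currents is determined by $(S\times T)(\mathrm{pr}_1^*\varphi\wedge\mathrm{pr}_2^*\psi)=S(\varphi)T(\psi)$. It obeys the Leibniz rule $b(S\times T)=bS\times T+(-1)^{\dim S}S\times bT$; see \cite[4.1.8]{Fed}. For locally integrable forms $\alpha_1,\dots,\alpha_j$ on $\C$, the definition gives
\begin{equation}\label{eq:reverse}
[\alpha_1]\times\dots\times[\alpha_j]=[\alpha_j(x_j)\wedge\dots\wedge\alpha_1(x_1)].
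\end{equation}
A holomorphic submersion $f$ pulls back currents by $f^*T(\psi)=T(f_!\psi)$, where $f_!$ integrates compactly supported forms along the fibers. If $T$ has order zero, that is, measure coefficients, then so does $f^*T$.

The group $\Z(p)^k_{\mathscr D}(U)$ consists of the triples
\[
(T,\theta,\varpi)\in\mathscr I^k_{\mathrm{loc}}(U;\Z(p))\oplus F^p\,\cur^k(X)\langle\log D\rangle\oplus\cur^{k-1}(U),
\]
and the differential is
\begin{equation}\label{eq:D}
(T,\theta,\varpi)\longmapsto(dT,\ d\theta,\ \theta_{|U}-T-d\varpi).
\end{equation}
Here $\Z(p)=(2\pi\ii)^p\Z$, while $\mathscr I_{\mathrm{loc}}$ denotes locally integral currents and $\cur$ all currents. The currents with logarithmic poles are the continuous functionals on \emph{null forms}. Locally, a null form is a sum of forms $\alpha\wedge\beta$ with $\beta$ smooth and $\alpha$ a holomorphic form whose pull-back to each component of $D$ vanishes. Every current on $X$ gives such a functional, compatibly with $d$ and with types. This complex computes $H^*_{\mathscr D}(U;\Z(p))$; see \cite{EV,King}.

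\subsection{Semi-algebraic sets and chains}
We embed complex projective varieties as real algebraic subsets of Euclidean spaces. Dimensions of semi-algebraic sets are real dimensions. Besides stratification and elementary dimension theory, we need the following from \cite[\S\S2.6, 9.3]{BCR}.

\begin{facts}\label{f:sa}
(a) The fibers of a semi-algebraic map have a bounded number of connected components.

(b) If $h\colon(0,1]\to[0,1]$ is semi-algebraic and $h(t)\to0$ as $t\to0$, then $h(t)\le Ct^{\gamma}$ for some $C,\gamma>0$.
\end{facts}

A \emph{semi-algebraic $k$-chain} in a smooth quasi-projective variety $M$ is a finite integer combination of currents of integration $\ch{N}$ over oriented semi-algebraic $k$-dimensional submanifolds $N$. Such submanifolds have locally finite volume in $M$. We write $\HB$ for Borel--Moore homology with integer coefficients. For (a) and (b) below see \cite{BlH,Har75} and \cite[\S9.2]{KS}. For (c) and (d) see \cite{BoH}, \cite[Ch.~19]{Ful} and \cite[Chs.~IX, X]{Ive}.

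\begin{facts}\label{f:top}
(a) Semi-algebraic chains are locally integral currents. They are preserved by $b$, by products, and by push-forward under algebraic maps that are proper on the support.

(b) Let $B\subset A$ be closed semi-algebraic subsets of $M$ with $\dim A\le k$ and $\dim B<k$. Then $\HB_k(A-B)$ is the group of semi-algebraic $k$-chains $S$ with $\spt S\subset A$ and $\spt bS\subset B$. The connecting map to $\HB_{k-1}(B)$ is $b$.

(c) Let $Z\subset M$ be closed and $A\subset M$ locally closed. A class $u\in H^{2p}(M,M-Z;\Z)$ defines a cap product $\HB_k(A)\to\HB_{k-2p}(A\cap Z)$, which depends only on $u_{|A}$. It commutes with closed inclusions, restriction to open subsets, connecting maps and enlargement of $Z$.

(d) An algebraic cycle $\Y$ of codimension $p$ with support $Z$ has a class $\cl(\Y)\in H^{2p}(M,M-Z;\Z)$, additive in $\Y$. Along the smooth locus of a subvariety, its class is the Thom class. If $\Y$ meets a smooth subvariety properly, then $\cl(\Y)$ restricts on it to the class of the intersection cycle.
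\end{facts}

\section{Correspondences and transforms of chains}\label{sec:trans}

We state the two results of this section and then prove them. Let $\Y$ be a generator of $\Zeq(U,n)$, with projections $g\colon\Y\to U$ and $f\colon\Y\to\Delta^n$. All constructions are extended additively to cycles. For a semi-algebraic set $A\subset\Delta^n$ put $\Y_A=f^{-1}(A)$. Equidimensionality enters through the inequality
\begin{equation}\label{eq:dim}
\dim\Y_A\le\dim A+2r.
\end{equation}
Let $V^n\subset\Delta^n$ be the set where no $z_j$ and no $\ve_j$ vanishes. Let $\Y^\circ$ be the set of smooth points of $\Y$ over $V^n$ at which $f$ is a submersion. It is Zariski open and dense in $\Y$.

\begin{definition}\label{def:trans}
Let $S$ be a current of order zero on $V^n$. Its \emph{transform} is
\begin{equation}\label{eq:trans}
\Y^\vee_S(\varphi)=\int_{\Y^\circ}f^*S\cut g^*\varphi .
\end{equation}
The integrand is a measure on $\Y^\circ$. We say that $\Y^\vee_S$ \emph{exists} on $U$, or on $X$, if the integral converges absolutely for all test forms $\varphi$ there and defines a current.
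\end{definition}

\begin{remark}
Over a dense Zariski open subset of $\PP^n$, the fibers of $\Y^\circ$ are dense in those of the closure $\overline\Y\subset X\times\PP^n$. The currents $\tri^n$, $\Theta_n$, $W_n$ give no mass to proper algebraic subsets. For them, Fubini's theorem identifies \eqref{eq:trans} with the value of $S$ on the fiber integral of $g^*\varphi$, which is the definition in \cite[Defs.~2.7, 2.15]{DHL}.

Convergence does need proof. For $\Y=\{u^2=z\}$ and $\varphi=du\wedge d\bar u$ near $u=0$, the fiber integral is $dz\wedge d\bar z/(2|z|)$. So the boundedness of fiber integrals stated in \cite[Prop.~2.11]{DHL} does not hold in general.
\end{remark}

\begin{proposition}\label{prop:chain}
There is a homomorphism $S\mapsto\Y[S]$ from compactly supported semi-algebraic $k$-chains in $\Delta^n$ to semi-algebraic $(k+2r)$-chains in $U$, with the following properties.
\begin{enumerate}[\rm(a)]
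\item $b\,\Y[S]=\Y[bS]$.
\item $\Y[\iota_{j\#}S]=(\partial_j\Y)[S]$ for $S$ in $\Delta^{n-1}$.
\item If $\spt S$ meets each proper algebraic subset of $\Delta^n$ in dimension less than $k$, then $\Y^\vee_S$ exists on $U$ and equals $\Y[S]$.
\end{enumerate}
\end{proposition}

In the next statement, $|g^*\varphi|$ is integrated over the strata of dimension $\deg\varphi$.

\begin{proposition}\label{prop:family}
Let $k,l\geq1$, let $J\subset\{1,\dots,l\}$, and put $\sigma(s)=\prod_{j\in J}s_j$. Let $\Sigma\subset[0,1)^l\times\Delta^n$ be semi-algebraic and proper over $[0,1)^l$. Suppose that its fibers $\Sigma_s$ have dimension at most $k$, and less than $k$ when $\sigma(s)=0$. Then for each compact $K\subset U$ there is a measurable function $G\ge0$ such that
\[
\int_{(0,1)^l}G(s)\,\frac{ds}{\sigma(s)}<\infty
\qquad\text{and}\qquad
\int_{\Y_{\Sigma_s}}|g^*\varphi|\le G(s)\,\|\varphi\|_\infty
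\]
for all $s$ and all test forms $\varphi$ of degree $k+2r$ supported in $K$.
\end{proposition}

\subsection{The transform of a chain}
\begin{proof}[Proof of Proposition \ref{prop:chain}]
Represent $S$ in $\HB_k(A-B)$ as in Facts~\ref{f:top}(b), with $A$ compact, and form
\begin{equation}\label{eq:cap}
\cl(\Y)\cap(\ch{U}\times S)\ \in\ \HB_{k+2r}(\Y_A-\Y_B).
\end{equation}
By \eqref{eq:dim} and Facts~\ref{f:top}(b), this class is a semi-algebraic chain. By Facts~\ref{f:top}(c), the chain is unchanged when $A$ and $B$ are enlarged, so it depends only on $S$ and is additive. As $A$ is compact, $g$ is proper on $\Y_A$. Let $\Y[S]$ be the push-forward of \eqref{eq:cap} under $g$.

Assertion (a) holds because the cap product commutes with connecting maps. No sign appears, since $\ch U$ is closed of even dimension and $\cl(\Y)$ has even degree. Assertion (b) holds because $\cl(\Y)$ restricts to $\cl(\partial_j\Y)$ on the $j$-th face.

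For (c), put $N=\Y-\Y^\circ$. Since $\dim_\C N<n+r$, the fibers of $N$ have complex dimension less than $r$ outside a proper algebraic subset $F\subset\Delta^n$. Take $A=\spt S$. By hypothesis we may choose $B$ so that it contains $A\cap F$ and $A-B$ is a $k$-manifold. The part of $N$ over $A-B$ then has dimension less than $k+2r$, so it carries no mass. At the other points of $\Y_A-\Y_B$, the manifolds $\Y^\circ$ and $U\times(A-B)$ meet transversally. There the cap product with the Thom class is the oriented preimage $f^*S$.
\end{proof}

\subsection{The estimate in families}
\begin{proof}[Proof of Proposition \ref{prop:family}]
Enlarge $K$ to a compact semi-algebraic subset of $U$, and put $q=k+2r$. Scale the embedding of $X$ so that it lies in a unit cube. Then $\varphi$ is a sum of forms $h\,dy_1\wedge\dots\wedge dy_q$, one for each coordinate projection $y\colon X\to[0,1]^q$, where $h$ is supported in $K$ and $|h|\le C\|\varphi\|_\infty$. It suffices to treat one $y$.

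Put $A_s=\Y_{\Sigma_s}\cap g^{-1}(K)$ and $E_s=y(g(A_s))$. The sets $E_s$ are the fibers of a semi-algebraic set $E\subset[0,1)^l\times[0,1]^q$, which is relatively closed by properness. By \eqref{eq:dim} we have $\dim A_s\le q$, and the inequality is strict when $\sigma(s)=0$. In that case $E_s$ has empty interior. Lemma~\ref{lem:vol} therefore shows that $\vol(E_s)$ is integrable against $ds/\sigma(s)$.

Since $\dim A_s\le q$, almost every point of $\R^q$ has finitely many preimages in $A_s$. By Facts~\ref{f:sa}(a), these finite sets have at most $N$ points, with $N$ independent of $s$. The area formula gives
\[
\int_{A_s}|g^*(dy_1\wedge\dots\wedge dy_q)|\le N\vol(E_s).\qedhere
\]
\end{proof}

\section{Geometric currents as averages}\label{sec:cur}

\subsection{The basic currents on the line}
Let $x$ be the coordinate on $\C$ and let $t=x/(x-1)$. The principal branch $\lambda=\log t$ is holomorphic off $[0,1]$, and both $\lambda$ and the form $d\lambda=dt/t$ are locally integrable on $\C$. Define currents of order zero on $\C$ by
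\[
L=\tau^{-1}[\lambda],\qquad \Omega=\tau^{-1}[d\lambda],\qquad I=\ch{[0,1]},\qquad P=\ch{1}-\ch{0}.
\]
On $(0,1)$, the value of $\lambda$ from above minus its value from below is $\tau$. Stokes' theorem on the slit plane gives the first identity below, and $b^2=0$ gives the rest:
\begin{equation}\label{eq:line}
bL=I-\Omega,\qquad b\Omega=bI=P.
\end{equation}

For $0\le s<1$ consider the following closed subsets of the $t$-sphere:
\begin{align*}
Q_1(s)&=\{|t|\le s\}, & Q_3(s)&=\{-\varrho\,(1-\ii u)^4 : 0\le\varrho\le\infty,\ 0\le u\le s\},\\
Q_2(s)&=\{|t|\ge 1/s\}, & Q_4(s)&=\{-\varrho\,(1+\ii u)^4 : 0\le\varrho\le\infty,\ 0\le u\le s\}.
\end{align*}
Thus $Q_3(s)$ and $Q_4(s)$ are the two sectors of angle $4\arctan s<\pi$ adjacent to the negative real axis. None of the four sets contains $t=1$, which is the point $x=\infty$. So they are compact subsets of the $x$-plane: two discs, and two circular segments with chord $[0,1]$. We need two evident properties.
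\begin{enumerate}[(Q1)]
\item The sets $Q_\nu(s)$ form a semi-algebraic family in $\C$ that is proper over $[0,1)$. So do their frontiers.
\item $Q_1(0)$ and $Q_2(0)$ are points.
\end{enumerate}

Let $\Lambda=\{1,2,3,4\}\times(0,1)$. For $a=(\nu,s)\in\Lambda$, let $Q(a)$ be the $2$-chain $\ch{Q_\nu(s)}$ with the complex orientation. Let $\mu$ be the measure on $\Lambda$ for which $\tau\mu$ is given on the four components by
\[
-\frac{ds}{s},\qquad \frac{ds}{s},\qquad \frac{4\ii\,ds}{1+s^2},\qquad -\frac{4\ii\,ds}{1+s^2}.
\]

\begin{lemma}\label{lem:layer}
The masses of $Q(a)$ and $bQ(a)$ in any compact set are $|\mu|$-integrable, and
\[
L=\int_\Lambda Q(a)\,d\mu(a),\qquad bL=\int_\Lambda bQ(a)\,d\mu(a).
\]
\end{lemma}
\begin{proof}
The sets $Q_\nu(s)$ are convex in the $x$-plane, so these masses are bounded. For $\nu=1,2$ they are $O(s)$ as $s\to0$. This gives integrability.

Fix $x\notin[0,1]$ and integrate $\tau\mu$ over the set of $(\nu,s)$ with $x\in Q_\nu(s)$. The components $\nu=1,2$ together give $\log|t|$. The components $\nu=3,4$ together give $\ii\arg t$, because $4\,ds/(1+s^2)$ is the differential of the angle of the sector. The total is $\lambda(x)$. Fubini's theorem yields the first formula, and applying $b$ yields the second.
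\end{proof}

\subsection{Products and their transforms}
Define the polynomial map $\kappa\colon\C^n\to\Delta^n$ by
\[
z_0=\prod_{k=1}^n(1-x_k),\qquad z_j=x_j\prod_{k>j}(1-x_k)\quad(1\le j\le n).
\]
Then $\ve_j=\prod_{k>j}(1-x_k)$. Hence $\kappa^{-1}(V^n)=(\C-\{0,1\})^n$, and $\kappa$ maps this set isomorphically onto $V^n$, with inverse $x_j=z_j/\ve_j$. We identify the two, so that Definition~\ref{def:trans} applies to currents on $\C^n$ by restriction.

Let $e_j$ be the operation that inserts $P$ as the $j$-th factor in a product of $n-1$ currents on $\C$. Put
\[
\delta_1=\partial_0-\partial_1,\qquad\delta_j=-\partial_j\quad(j\ge2),\qquad\text{so that}\qquad \partial=\sum_{j=1}^n(-1)^{j-1}\delta_j .
\]
If $S$ is a product of $n-1$ compact semi-algebraic chains of positive dimension in $\C$, then
\begin{equation}\label{eq:face}
\Y[\kappa_\#e_jS]=(\delta_j\Y)[\kappa_\#S].
\end{equation}
Indeed, $\kappa$ restricts to $\iota_j\circ\kappa$ on $\{x_j=0\}$ and to $\iota_0\circ\kappa$ on $\{x_1=1\}$. Its restriction to $\{x_j=1\}$ for $j\geq2$ does not depend on $x_1$, and so pushes $S$ forward to zero. Now apply Proposition~\ref{prop:chain}(b).

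A \emph{monomial} is a product of $n$ factors, each equal to $L$, $bL$ or $I$. Let $\mathscr M_n$ be the complex span of the monomials. By \eqref{eq:line}, it contains all $n$-fold products of $L$, $\Omega$ and $I$. The Leibniz rule shows that for $c\in\mathscr M_n$,
\begin{equation}\label{eq:bc}
bc=c_0+\sum_{j=1}^ne_jc_j,\qquad c_0\in\mathscr M_n,\quad c_1,\dots,c_n\in\mathscr M_{n-1}.
\end{equation}
This expression is unique, because $L$, $bL$, $I$ and $P$ are linearly independent.

\begin{theorem}\label{thm:stokes}
For every $c\in\mathscr M_n$ the transform $\Y^\vee_c$ exists on $U$, and in the notation of \eqref{eq:bc},
\[
b\,\Y^\vee_c=\Y^\vee_{c_0}+\sum_{j=1}^n(\delta_j\Y)^\vee_{c_j}.
\]
Moreover, $\Y^\vee_{I^n}$ is a semi-algebraic chain.
\end{theorem}
\begin{proof}
By linearity we may assume that $c$ is a monomial. Let $l$ be the number of its factors other than $I$. For $a\in\Lambda^l$, replace the $i$-th of these factors by $Q(a_i)$ if it is $L$, and by $bQ(a_i)$ if it is $bL$. This gives a compact semi-algebraic chain $c(a)$ of multiplicity one. Lemma~\ref{lem:layer} and Fubini's theorem, applied to product test forms, give
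\begin{equation}\label{eq:avg0}
c=\int_{\Lambda^l}c(a)\,d\mu^l(a).
\end{equation}
A proper algebraic subset of $\C^n$ contains no product of $n$ infinite sets. It therefore meets $\spt c(a)$ in smaller dimension, and Proposition~\ref{prop:chain}(c) gives
\[
\Y^\vee_{c(a)}=\Y[\kappa_\#c(a)].
\]
For $l=0$ this is the last assertion of the theorem. We claim that for every $l$ the transform $\Y^\vee_c$ exists and
\begin{equation}\label{eq:avg}
\Y^\vee_c(\varphi)=\int_{\Lambda^l}\Y[\kappa_\#c(a)](\varphi)\,d\mu^l(a),
\end{equation}
with an absolutely convergent integral.

We may suppose $l\geq1$. Fix a component $(0,1)^l$ of $\Lambda^l$, and let $J$ be the set of indices $i$ with $\nu_i\in\{1,2\}$. On this component, $|\mu^l|$ is at most a constant times $ds/\prod_{i\in J}s_i$. For $s\in[0,1)^l$, let $\Sigma_s$ be the image under $\kappa$ of the product of the corresponding sets $Q_{\nu_i}(s_i)$, frontiers of such sets, and copies of $[0,1]$. By (Q1) and (Q2), Proposition~\ref{prop:family} applies with $k=\dim c$. So for each compact $K\subset U$ there is a $|\mu^l|$-integrable function $G$ on $\Lambda^l$ such that
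\begin{equation}\label{eq:dom}
\int_{\Y^\circ}\bigl|f^*c(a)\cut g^*\varphi\bigr|\le G(a)\,\|\varphi\|_\infty\qquad\text{whenever }\spt\varphi\subset K.
\end{equation}
For $\chi\in C_c^\infty(\Y^\circ)$, evaluating \eqref{eq:avg0} on the test form $f_!(\chi\,g^*\varphi)$ gives
\[
\int_{\Y^\circ}\chi\;f^*c\cut g^*\varphi=\int_{\Lambda^l}\Bigl(\int_{\Y^\circ}\chi\;f^*c(a)\cut g^*\varphi\Bigr)d\mu^l(a).
\]
By \eqref{eq:dom}, the measure $f^*c\cut g^*\varphi$ has total variation at most $\|\varphi\|_\infty\int G\,d|\mu^l|$. Hence $\Y^\vee_c$ exists. Letting $\chi$ increase to $1$ proves \eqref{eq:avg} by dominated convergence.

By the Leibniz rule, $bc$ is a signed sum of terms $c'$ and $e_jc''$. Here $c'$ arises from $c$ by changing one factor $L$ to $bL$, and $c''$ arises by deleting a factor $I$ in position $j$. The monomials $c$, $c'$ and $c''$ have the same parameter space $\Lambda^l$, and $b(c(a))$ is the sum of the terms $c'(a)$ and $e_j(c''(a))$ with the same signs. Proposition~\ref{prop:chain}(a) and \eqref{eq:face} give, again with these signs,
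\[
b\,\Y[\kappa_\#c(a)]=\sum\pm\,\Y[\kappa_\#c'(a)]+\sum\pm\,(\delta_j\Y)[\kappa_\#c''(a)].
\]
Integrate over $a$ and apply \eqref{eq:avg} to each term.
\end{proof}

\subsection{The fundamental triple}
We recall the currents of \cite[\S3]{DHL}. Only their restrictions to $V^n$ enter Definition~\ref{def:trans}.

\begin{definition}\label{def:fund}
For $0\le j\le n$, let $R_{n,j}$ be the closure in $\PP^n$ of the set of $z\in\Delta^n$ for which $\ve_j,z_{j+1},\dots,z_n$ are real and non-negative. Orient it by the complex coordinates $z_1,\dots,z_j$ followed by the real coordinates $z_{j+1},\dots,z_n$. Put $\theta_0=1$ and, for $j\geq1$,
\[
\theta_j=d\log\frac{z_1}{z_0}\wedge\dots\wedge d\log\frac{z_j}{z_0},\qquad
\omega_j=(-1)^j\log\Bigl(1-\frac{\ve_j}{z_j}\Bigr)\,\theta_{j-1}.
\]
The \emph{fundamental triple} consists of $\tri^n=\ch{R_{n,0}}$, $\Theta_n=[\theta_n]$ and
\[
W_n=(-1)^{\binom n2}\sum_{j=1}^n(-1)^{\binom j2}(2\pi\ii)^{n-j}\,\ch{R_{n,j}}\cut\omega_j .
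\]
\end{definition}

With exponents denoting Cartesian powers, define elements of $\mathscr M_n$ by
\[
u_{n,j}=\Omega^{j-1}\times L\times I^{n-j},\qquad w_n=\sum_{j=1}^n(-1)^ju_{n,j}.
\]

\begin{lemma}\label{lem:prod}
On $V^n$ we have
\[
\tri^n=I^n,\qquad \Theta_n=(-1)^{\binom n2}\tau^n\,\Omega^n,\qquad W_n=(-1)^{\binom{n+1}2}\tau^n\,w_n.
\]
\end{lemma}
\begin{proof}
On $V^n$, the set $R_{n,j}$ is given by $x_{j+1},\dots,x_n\in[0,1]$. The Jacobian matrix of $(z_1,\dots,z_n)$ with respect to $(x_1,\dots,x_n)$ is triangular. Its diagonal entries are the $\ve_k$, which are positive on $R_{n,j}$ for $k>j$. Hence $\ch{R_{n,j}}=\ch{\C^j}\times I^{n-j}$.

Write $\lambda_j=\lambda(x_j)$, so that $d\lambda_j=d\log(z_j/\ve_{j-1})$. As $\ve_{j-1}/z_0$ is a function of $z_1/z_0,\dots,z_{j-1}/z_0$, we have $\theta_j=\theta_{j-1}\wedge d\lambda_j$. Thus $\theta_j=d\lambda_1\wedge\dots\wedge d\lambda_j$. Also $\omega_j=(-1)^{j-1}\lambda_j\theta_{j-1}$. Now \eqref{eq:reverse} gives the formula for $\Theta_n$, as well as
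\[
\ch{R_{n,j}}\cut\omega_j=(-1)^{\binom j2}\tau^j\,u_{n,j}.
\]
Substituting this and $2\pi\ii=-\tau$ into the definition gives the formula for $W_n$.
\end{proof}

\begin{lemma}\label{lem:tele}
Let $n\geq1$ and $e=\sum_{k=1}^n(-1)^{k-1}e_k$. Then
\[
b(I^n)=e\,I^{n-1},\qquad b(\Omega^n)=e\,\Omega^{n-1},\qquad bw_n=\Omega^n-I^n-e\,w_{n-1}.
\]
\end{lemma}
\begin{proof}
The Leibniz rule and \eqref{eq:line} give the first two formulas, and also
\begin{align*}
(-1)^j\,bu_{n,j}={}&\Omega^{j}\times I^{n-j}-\Omega^{j-1}\times I^{n-j+1}\\
&+\sum_{k<j}(-1)^{k+j-1}e_ku_{n-1,j-1}+\sum_{k>j}(-1)^{k+j}e_ku_{n-1,j}.
\end{align*}
Sum over $j$. The first line telescopes to $\Omega^n-I^n$, and the second line adds up to $\sum_k(-1)^ke_kw_{n-1}$.
\end{proof}

\section{The regulator map}\label{sec:reg}

\begin{definition}[{\cite[Def.~4.1]{DHL}}]
For $\Y\in\Zeq(U,n)$, let $\reg(\Y)=(\Y_\tri,\Y_\Theta,\Y_W)$, where
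\[
\Y_\tri=(-1)^{\binom n2}\tau^p\,\Y^\vee_{\tri^n},\qquad \Y_\Theta=\tau^{p-n}\,\Y^\vee_{\Theta_n},\qquad \Y_W=\tau^{p-n}\,\Y^\vee_{W_n}.
\]
The first and third transforms are taken on $U$, and the second on $X$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $U$ be a smooth complex quasi-projective variety and let $p\le\dim U$. Then $\reg\colon\Zeq(U,*)\to\Z(p)^{2p-*}_{\mathscr D}(U)$ is a well-defined map of complexes. It induces homomorphisms
\[
\reg\colon CH^p(U,n)\longrightarrow H^{2p-n}_{\mathscr D}(U;\Z(p))\qquad(n\geq0).
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:U} and \ref{lem:X} below show that $\reg(\Y)$ lies in $\Z(p)^{2p-n}_{\mathscr D}(U)$ and that the differential \eqref{eq:D} sends it to $\reg(\partial\Y)$. Theorem~\ref{thm:suslin} then gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:U}
The three currents exist on $U$, and $\Y_\tri\in\mathscr I^{2p-n}_{\mathrm{loc}}(U;\Z(p))$. On $U$ they satisfy
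\[
d\Y_\tri=(\partial\Y)_\tri,\qquad d\Y_\Theta=(\partial\Y)_\Theta,\qquad d\Y_W=\Y_\Theta-\Y_\tri-(\partial\Y)_W .
\]
\end{lemma}
\begin{proof}
For $n=0$ the triple is $(\tau^p\ch\Y,\tau^p\ch\Y,0)$, and $\ch\Y$ is closed. Let $n\geq1$ and put $\zeta_n=(-1)^{\binom n2}\tau^p$. By Lemma~\ref{lem:prod},
\[
\Y_\tri=\zeta_n\Y^\vee_{I^n},\qquad \Y_\Theta=\zeta_n\Y^\vee_{\Omega^n},\qquad \Y_W=\zeta_{n+1}\Y^\vee_{w_n}.
\]
Theorem~\ref{thm:stokes} gives existence and integrality. Together with Lemma~\ref{lem:tele} and the identity $\partial=\sum(-1)^{j-1}\delta_j$, it also gives
\begin{gather*}
b\Y^\vee_{I^n}=(\partial\Y)^\vee_{I^{n-1}},\qquad b\Y^\vee_{\Omega^n}=(\partial\Y)^\vee_{\Omega^{n-1}},\\
b\Y^\vee_{w_n}=\Y^\vee_{\Omega^n}-\Y^\vee_{I^n}-(\partial\Y)^\vee_{w_{n-1}}.
\end{gather*}
We have $d=(-1)^{n-1}b$ in degree $2p-n$ and $d=(-1)^nb$ in degree $2p-n-1$. Since $(-1)^{n-1}\zeta_n=\zeta_{n-1}$ and $(-1)^n\zeta_{n+1}=\zeta_n$, the three identities follow.
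\end{proof}

It remains to extend the middle identity across $D$. We use the classical residue formula for a closed logarithmic form $\eta$ on a smooth projective variety $Y$, with poles along a simple normal crossings divisor $\bigcup E_k$. The form $\eta$ and its residues are integrable, and
\begin{equation}\label{eq:res}
d[\eta]=2\pi\ii\sum_k\ch{E_k}\cut\Res_{E_k}\eta .
\end{equation}
In local coordinates this is Cauchy's formula $d[dy/y]=2\pi\ii\,\ch0$; see \cite{King}. We shall not have to compute the residues.

\begin{lemma}\label{lem:X}
The current $\Y_\Theta$ exists on $X$ and has type $(p,p-n)$. The identity $d\Y_\Theta=(\partial\Y)_\Theta$ holds in $F^p\,\cur^{*}(X)\langle\log D\rangle$.
\end{lemma}
\begin{proof}
We may assume $\Y$ irreducible. Choose a projective resolution $Y\to\overline\Y$ on which the preimage of $\{z_0\cdots z_n=0\}$ has simple normal crossings, and let $\tilde g\colon Y\to X$ be the projection. The pull-back $\eta$ of $\theta_n$ to $Y$ is a closed logarithmic $(n,0)$-form. So $\Y^\vee_{\Theta_n}$ exists on $X$ and equals $\tilde g_\#[\eta]$. Since $\dim_\C Y=n+r$, it pairs only with forms of type $(r,r+n)$, and so has type $(p,p-n)$.

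Apply \eqref{eq:res} to $\eta$, and apply the previous paragraph to the components of $\partial\Y$. We find that $T=d\Y_\Theta-(\partial\Y)_\Theta$ is a finite sum of currents $h_\#[\beta]$, where $h\colon Y'\to X$ is a morphism from a connected smooth projective variety and $\beta$ is an integrable form on $Y'$. Write $T=T_1+T_2$, where $T_1$ collects the terms with $h(Y')\subset D$.

For a term of $T_1$, the image $h(Y')$ lies in one component of $D$. Hence $T_1$ annihilates null forms. For a term of $T_2$, the set $h^{-1}(D)$ has measure zero. Hence $T_2$ is a current of order zero with no mass on $D$. But $T_2=T=0$ on $U$ by Lemma~\ref{lem:U}, so $T_2=0$. Thus $T$ annihilates null forms, as required.
\end{proof}

\begin{remark}
As in \cite{DHL}, the regulator here is the map defined by the formula above. We do not discuss its comparison with Bloch's abstract cycle map. For that question, with rational coefficients, see \cite[\S3]{KLL}.
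\end{remark}

\appendix

\section{A volume estimate}\label{app:vol}

\begin{lemma}\label{lem:vol}
Let $l,q\geq1$, let $J\subset\{1,\dots,l\}$, and put $\sigma(s)=\prod_{j\in J}s_j$. Let $E$ be a relatively closed semi-algebraic subset of $[0,1)^l\times[0,1]^q$ whose fiber $E_s$ has empty interior whenever $\sigma(s)=0$. Then
\[
\int_{(0,1)^l}\vol(E_s)\,\frac{ds}{\sigma(s)}<\infty .
\]
\end{lemma}
\begin{proof}
We may assume $J\ne\emptyset$. Let $\rho(s)\in[0,1]$ be the supremum of the $\delta\geq0$ such that $E_s$ contains a translate of $[0,\delta]^q$, with $\rho(s)=0$ if $E_s$ is empty. This is a semi-algebraic function.

\smallskip
\noindent\textsc{Step I:} \emph{$\vol(E_s)\le C\rho(s)$.}
Let $v_1,\dots,v_q$ be the standard basis of $\R^q$. For $\delta>0$ put $F_0=E_s$ and
\[
F_i=\{y: y+[0,\delta]v_i\subset F_{i-1}\},\qquad 1\le i\le q .
\]
These sets form semi-algebraic families in $(s,\delta)$. By Facts~\ref{f:sa}(a), each line parallel to $v_i$ meets $F_{i-1}$ in at most $N$ intervals or points, with $N$ independent of $s$ and $\delta$. Passing to $F_i$ removes length at most $\delta$ from each of them, so $\vol(F_{i-1}-F_i)\le N\delta$. If $\delta>\rho(s)$, then $F_q$ is empty. Hence $\vol(E_s)\le qN\rho(s)$.

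\smallskip
\noindent\textsc{Step II:} \emph{Decay of $\rho$.}
For $0<t\le1$ let
\[
h(t)=\sup\Bigl\{\rho(s)\prod_{j=1}^l(1-s_j)\ :\ s\in[0,1)^l,\ \sigma(s)\le t\Bigr\}.
\]
We claim that $h(t)\to0$ as $t\to0$. Otherwise there are $\delta>0$ and a sequence of points $s$ with $\sigma(s)\to0$, with all $s_j\le1-\delta$, and such that each $E_s$ contains a translate of $[0,\delta]^q$. Along a subsequence the points converge to some $s^*\in[0,1)^l$ with $\sigma(s^*)=0$, and the cubes converge too. As $E$ is closed, the limit cube lies in $E_{s^*}$. This contradicts the hypothesis.

The function $h$ is semi-algebraic, so $h(t)\le Ct^\gamma$ with $\gamma>0$ by Facts~\ref{f:sa}(b). Since $\rho\le1$, we get
\[
\rho(s)\le\rho(s)^{1/2}\le C^{1/2}\,\sigma(s)^{\gamma/2}\prod_{j=1}^l(1-s_j)^{-1/2}
\]
on $(0,1)^l$. The right side is integrable against $ds/\sigma(s)$, and Step I completes the proof.
\end{proof}

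\end{document}
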